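\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem*{theo*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\hSig}{\widehat{\Sigma}}

\title[Flat and hyperbolic tori of finite Coxeter groups]{A short construction of the flat and hyperbolic tori of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a finite irreducible Coxeter group $W$, Garnier attached a compact $W$-manifold $\T(W)$, which is a maximal torus when $W$ is a Weyl group and is hyperbolic otherwise.

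We give a short proof of his theorem. The type-by-type study of parabolic subgroups is replaced by one elementary lemma on reflections. For dihedral groups, we write down an equation of the Riemann surface $\T(W)$. This makes Belyi's theorem unnecessary and shows that the surface is defined over $\Q$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a simply-connected simple compact Lie group, with Weyl group $W$. A maximal torus of $G$ is the quotient of the Coxeter complex of the affine Weyl group $W_{\rm a}$ by the kernel of the projection $W_{\rm a}\to W$. Garnier \cite{Gar} showed that this description still produces a manifold for a non-crystallographic Coxeter group, if a hyperbolic group takes the place of $W_{\rm a}$. The purpose of this note is to give a simpler proof.

Let $(W,S)$ be a finite irreducible Coxeter system of rank $n$ and let $r\in W\setminus S$ be a reflection. Define a Coxeter system $(\hW,\hS)$ by adding to $S$ one generator $\hs$, where $m_{\hs,s}$ is the order of $rs$ for $s\in S$. (If $n=1$, we agree that $r=s$ and $m_{\hs,s}=\infty$.) There is a surjective homomorphism $\pi:\hW\to W$ which is the identity on $S$ and maps $\hs$ to $r$. Writing $\hSig$ for the Coxeter complex of $\hW$, we put
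\[Q:=\ker\pi\qquad\text{and}\qquad\T(W):=\hSig/Q.\]
The following statement is the main theorem of \cite{Gar}, with a sharper last item.

\begin{theo*}[\ref{affine}, \ref{hyperbolic}, \ref{manifold} and \ref{curve}]
Suppose that we are in one of the following two cases.
\begin{itemize}
\item[(a)] $W$ is the Weyl group of a simply-connected simple compact Lie group $G$ and $r$ is the reflection in the highest root. In this case $\hW$ is affine.
\item[(b)] $W$ is non-crystallographic and $r$ is any reflection such that $\hW$ is compact hyperbolic. Such a reflection always exists.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item $\T(W)$ is a compact, connected, orientable, $W$-triangulated Riemannian manifold of dimension $n$, on which $W$ acts by isometries.
\item $\T(W)$ is $W$-isometric to a maximal torus of $G$ in case \textup{(a)}, and is hyperbolic in case \textup{(b)}.
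\item If $W=I_2(m)=\langle s,t\rangle$ and $r=(st)^ks$ with $1\le k\le m-2$, then $\T(W)$ is the compact Riemann surface of the curve
\[y^m=x(x-1)^k.\]
It is defined over $\Q$ and has a rational point. Let $m$ be $2g+1$, $4g$ or $4g+2$ and, in case \textup{(b)}, take $k=\lfloor(m-1)/2\rfloor$. Then $\T(W)$ has genus $g$. For $g=1$, it is an elliptic curve over $\Q$.
\end{enumerate}
\end{theo*}

\begin{rem*}
The value $k=\lfloor(m-1)/2\rfloor$ is the one used to define $\T(I_2(m))$ in \cite{Gar}. The field of definition obtained there is $\overline{\Q}$, and $\Q(\cos(2\pi/m))$ is expected to suffice \cite[\S4.5]{Gar}. Item (3) confirms this.
\end{rem*}

The heart of the matter is that $\pi$ is injective on the finite parabolic subgroups of $\hW$. In \cite[\S4.2]{Gar}, this is checked separately for three dihedral families, for $H_3$ and for $H_4$, by means of explicit relations between reflections and of Dyer's generators for reflection subgroups. We observe that the definition of $\hW$ already implies it: \emph{a homomorphism from a finite Coxeter group to an orthogonal group is injective as soon as it sends the generators to reflections and preserves the orders of their pairwise products} (Lemma \ref{key}). The proof takes a few lines and involves no classification and no computation. Individual types appear only in order to exhibit $r$ and in item (3).

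The construction, in this generality, is Garnier's. The manifolds $\T(H_4)$ and $\T(H_3)$ go back to Davis \cite{Dav85} and Zimmermann \cite{Zim}. Testing a kernel on vertex stabilizers is a standard method, spelled out by Everitt and Maclachlan \cite{EM}; they recover the Davis manifold by reduction modulo $\sqrt5$, a Minkowski-type lemma and a machine computation. Felikson and Tumarkin \cite{FT} obtain torsion-free kernels for the maps onto Weyl groups that come from quiver mutations, and Zara \cite[Proposition 20]{Zar} does so for reflection representations of groups whose finite parabolic subgroups have rank at most two. The statement of Lemma \ref{key} is close to known results on reflection representations \cite{Hu} and on Galois twists of finite reflection groups \cite{RRS}; what we contribute is the direct argument and its use here. Finally, the description of a three-point cyclic cover by an equation is classical, see for instance \cite{KS}.

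\section{Prerequisites and notation}

For a Coxeter system $(U,I)$ and $J\subset I$, we write $U_J:=\langle J\rangle$. The \emph{reflections} of $U$ are the conjugates of the elements of $I$. A system of rank $n+1$ is \emph{compact hyperbolic} if $U_J$ is finite for all $J\subsetneq I$ and the Tits form $(-\cos(\pi/m_{s,t}))_{s,t\in I}$ has signature $(n,1)$. The first condition gives a positive definite hyperplane, so the second one then just says that the form takes a negative value. We rely on three textbook facts.

\begin{fact}[{\cite[\S\S1.12, 5.4 and 6.4]{Hum}}]\label{finite}
A finite Coxeter group acts faithfully on a Euclidean space having the simple roots as a basis, its reflections acting as orthogonal reflections. Every vector is conjugate to one in the closed fundamental chamber, and the stabilizer of the latter is generated by the simple reflections that fix it.
\end{fact}

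\begin{fact}[{\cite[\S\S4.8, 5.13, 6.5 and 6.8]{Hum}, \cite[Chapter 6]{Dav08}}]\label{simplex}
Let $(U,I)$ be an irreducible affine (resp. compact hyperbolic) Coxeter system of rank $n+1$. Then $U$ acts properly by isometries on $X=\R^n$ (resp. $X=\mathbb{H}^n$), and $I$ is the set of reflections in the facets of a compact simplex $\Delta$ with dihedral angles $\pi/m_{s,t}$. Each orbit meets $\Delta$ exactly once. The stabilizer of a point of $\Delta$ is the finite group $U_J$, where $J\subsetneq I$ labels the facets through that point. The translates of $\Delta$ triangulate $X$, and this triangulation is the Coxeter complex.
\end{fact}

\begin{fact}[{\cite[V, \S7]{BtD}, \cite[Chapter 4]{Hum}}]\label{lie}
Let $\mathfrak t$ be the Lie algebra of a maximal torus $T$ of a simply-connected simple compact Lie group, with a $W$-invariant inner product. The exponential map induces a $W$-isometry $\mathfrak t/\Z\Phi^\vee\to T$, where $\Z\Phi^\vee$ is the coroot lattice. The group $W_{\rm a}=\Z\Phi^\vee\rtimes W$ is an irreducible affine Coxeter group. Its simple reflections are the elements of $S$ and the reflection $s_0$ in the hyperplane $\{\widetilde\alpha=1\}$, where $\widetilde\alpha$ is the highest root. Fact \ref{simplex} holds for $W_{\rm a}$ with $X=\mathfrak t$ and $\Delta$ the closed fundamental alcove.
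\end{fact}

From now on, $W$ is viewed as a group of orthogonal transformations, as in Fact \ref{finite}.

\section{The extensions and their tori}

\subsection{The affine and hyperbolic extensions}

\begin{prop}\label{affine}
In case \textup{(a)}, we have $\hW=W_{\rm a}$ and $Q=\Z\Phi^\vee$.
\end{prop}

\begin{proof}
The linear part of $s_0$ is $r$. If $n\ge2$ and $s\in S$, then the mirrors of $s_0$ and $s$ meet, so $s_0s$ has a fixed point and has the same order as its linear part $rs$. If $n=1$, then $s_0s$ has infinite order. Hence $\hs\mapsto s_0$ identifies $\hW$ with $W_{\rm a}$, and $\pi$ becomes the map taking linear parts.
\end{proof}

Let $W=I_2(m)=\langle s,t\rangle$ and $c:=st$. The non-simple reflections are the $r=c^ks$ with $1\le k\le m-2$. For such an $r$, we have
\begin{equation}\label{rotations}
\pi(st)=c,\qquad\pi(\hs s)=c^k,\qquad\pi(t\hs)=c^{-k-1}.
\end{equation}
Thus $\hW$ is the triangle group with angles $\pi/m$, $d\pi/m$ and $e\pi/m$, where $d:=\gcd(m,k)$ and $e:=\gcd(m,k+1)$. If $k=\lfloor(m-1)/2\rfloor$ and $m$ is $2g+1$, $4g$ or $4g+2$, then $(d,e)$ is $(1,1)$, $(1,2g)$ or $(2,2g+1)$ respectively. For this $k$, we therefore always have
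\begin{equation}\label{de}
1+d+e=m+2-2g.
\end{equation}

\begin{prop}\label{hyperbolic}
If $W$ is non-crystallographic, then $\hW$ is compact hyperbolic for some reflection $r$.
\end{prop}

\begin{proof}
The group $W$ is $H_3$, $H_4$, or $I_2(m)$ with $m=5$ or $m\ge7$. In the dihedral case, take $k=\lfloor(m-1)/2\rfloor$. Since $g\ge2$, the angle sum is less than $\pi$ by \eqref{de}.

Put $a:=\cos(\pi/5)$ and $b:=\cos(2\pi/5)$, so that $a-b=\frac12$, $ab=\frac14$ and $2a^2=1+b$. By \cite[\S2.13]{Hum}, the roots of $H_4$ are obtained from $(1,0,0,0)$, $\frac12(1,1,1,1)$ and $(a,\frac12,b,0)$ by even permutations and sign changes, with simple roots
\[\alpha_1=(a,-\tfrac12,b,0),\quad\alpha_2=(-a,\tfrac12,b,0),\quad\alpha_3=(\tfrac12,b,-a,0),\quad\alpha_4=(-\tfrac12,-a,0,b).\]
The roots of $H_3$ are those whose last coordinate is zero. We take for $r$ the reflection in the root $\gamma$ below.
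\[\begin{array}{c|c|c|c|c}
W&\gamma&(\gamma,\alpha_i)&\text{orders of }rs_i&\text{graph of }\hW\\ \hline
H_3&(\frac12,b,a,0)&\frac12,\,0,\,-b&3,2,5&\text{cycle labelled }5,3,5,3\\
H_4&(0,0,0,1)&0,\,0,\,0,\,b&2,2,2,5&\text{path labelled }5,3,3,5
\end{array}\]
Deleting a node leaves one of the finite types $H_3$, $H_4$, $A_1\times H_3$ and $I_2(5)^2$. The Tits form takes the value $2-4a<0$ at $(1,1,1,1)$ for the cycle, and the value $-b<0$ at $(a,1,1,1,a)$ for the path.
\end{proof}

\subsection{Injectivity on finite parabolic subgroups}

\begin{lem}\label{key}
Let $(U,I)$ be a finite Coxeter system, $V$ a Euclidean space and $\rho:U\to O(V)$ a homomorphism. Suppose that $\rho(s)$ is a reflection and that $\rho(ss')$ has order $m_{s,s'}$, for all $s,s'\in I$. Then $\rho$ is injective.
\end{lem}

\begin{proof}
We let $U$ act as in Fact \ref{finite}.

\emph{Step 1: distinct reflections of $U$ have distinct images.} Let $L$ be the intersection of their two mirrors, and choose $v\in L$ lying only on mirrors that contain $L$. After conjugating, we may assume that $v$ is in the closed fundamental chamber. The simple roots orthogonal to $v$ belong to the plane $L^\perp$, so there are at most two of them. Our two reflections fix $v$, hence lie in a dihedral group $\langle s,s'\rangle$ with $s,s'\in I$. By hypothesis, $\rho$ is injective on this group.

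\emph{Step 2: if $s\in I$ has root $\alpha$ and $\rho(s)$ has root $\beta$, then $u\alpha=\alpha$ implies $\rho(u)\beta=\beta$.} The stabilizer of $\alpha$ is generated by reflections, so we may assume that $u$ is a reflection. It commutes with $s$ and differs from $s$. By Step 1, the reflection $\rho(u)$ commutes with $\rho(s)$ and differs from $\rho(s)$. It therefore fixes $\beta$.

Now let $q\in\ker\rho$, and let $s,\alpha,\beta$ be as in Step 2. Step 1 gives $qsq^{-1}=s$, that is, $q\alpha=\pm\alpha$. If the sign were negative, then $qs$ would fix $\alpha$, although $\rho(qs)\beta=\rho(s)\beta=-\beta$. This contradicts Step 2. So $q$ fixes every simple root, and $q=1$.
\end{proof}

\begin{cor}\label{parabolic}
If $J\subset\hS$ and $\hW_J$ is finite, then $Q\cap\hW_J=1$.
\end{cor}

\begin{proof}
By the definition of $\hW$, the restriction of $\pi$ to $\hW_J$ satisfies the hypotheses of Lemma \ref{key}.
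\end{proof}

\subsection{The manifold $\T(W)$}

In cases (a) and (b), Fact \ref{simplex} identifies $\hSig$ with $X=\mathfrak t$ and $X=\mathbb H^n$ respectively. This gives $\hSig$ its Riemannian metric.

\begin{theo}\label{manifold}
In cases \textup{(a)} and \textup{(b)}, the space $\T(W)$ is a compact, connected, orientable Riemannian $n$-manifold with an isometric action of $W$, and the simplices of $\hSig$ project to a $W$-triangulation of it. It is $W$-isometric to a maximal torus of $G$ in case \textup{(a)}, and hyperbolic in case \textup{(b)}.
\end{theo}

\begin{proof}
Every point stabilizer in $\hW$ is conjugate to a finite group $\hW_J$. As $Q$ is normal, it acts freely on $X$ by Corollary \ref{parabolic}. It also acts properly and by isometries. Hence $\T(W)=X/Q$ is a connected Riemannian manifold without boundary, locally isometric to $X$, and $W=\hW/Q$ acts on it by isometries. In case (b) it is thus hyperbolic. In case (a) it is $\mathfrak t/\Z\Phi^\vee$ by Proposition \ref{affine}, and Fact \ref{lie} applies.

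The $|W|$ translates of the image of $\Delta$ cover $\T(W)$, which is therefore compact. The orientation character of $\hW$ on $X$ equals $\det\circ\,\pi$, because both take the value $-1$ on $\hS$. It is trivial on $Q$, so $\T(W)$ is orientable.

Finally, $Q$ permutes the open simplices of $X$, so their images partition $\T(W)$. A closed simplex of $X$ meets each $\hW$-orbit at most once. Consequently it embeds in $\T(W)$, and an element of $W$ that preserves its image fixes this image pointwise. These images form the required $W$-triangulation.
\end{proof}

\begin{rem}
As in \cite{Gar}, two simplices of this triangulation may have the same vertices. One barycentric subdivision turns it into a simplicial complex in the strict sense.
\end{rem}

\subsection{The surfaces $\T(I_2(m))$ as algebraic curves}

Once oriented, the Riemannian surface $\T(I_2(m))$ becomes a Riemann surface through its conformal structure. The two orientations give isomorphic Riemann surfaces, since $s$ exchanges them. We keep the notation $c,k,d,e$ introduced around \eqref{rotations}.

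\begin{theo}\label{curve}
In cases \textup{(a)} and \textup{(b)}, $\T(I_2(m))$ is the compact Riemann surface of the curve $y^m=x(x-1)^k$. It is defined over $\Q$, has a rational point, and has genus $(m+1-d-e)/2$.

If $m$ is $2g+1$, $4g$ or $4g+2$, with $k=\lfloor(m-1)/2\rfloor$ in case \textup{(b)}, then the genus is $g$. For $g=1$, we get an elliptic curve over $\Q$.
\end{theo}

\begin{proof}
Write $\T:=\T(I_2(m))$. The cyclic group $C:=\langle c\rangle$ acts holomorphically on $\T$, and $\pi^{-1}(C)$ is the orientation-preserving subgroup of $\hW$. So $\T/C$ consists of two copies of the triangle $\Delta$ glued along their boundaries. It is a sphere, hence is isomorphic to $\mathbb P^1(\C)$. Choose the coordinate $x$ on it which takes the values $0$, $1$ and $\infty$ at the vertices of $\Delta$ fixed by $st$, $\hs s$ and $t\hs$ respectively. The stabilizer in $\hW$ of any other point of $\Delta$ contains no non-trivial rotation. Therefore $x:\T\to\mathbb P^1(\C)$ restricts to an unramified Galois covering of $\C\setminus\{0,1\}$ with group $C$.

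The elements $st$, $\hs s$ and $t\hs$ are rotations through twice the angles of $\Delta$. They all turn in the same direction, because the pairs of sides $(s,t)$, $(t,\hs)$, $(\hs,s)$ follow one another around $\Delta$. Take this direction to be the positive one. By \eqref{rotations}, small positive loops around $0$ and $1$ have monodromies $c$ and $c^k$.

On the covering $y^m=x(x-1)^k$ of $\C\setminus\{0,1\}$, the same loops multiply $y$ by $\zeta$ and $\zeta^k$, where $\zeta=\exp(2i\pi/m)$. These loops generate the fundamental group, so the two coverings are isomorphic. The isomorphism is holomorphic since it commutes with $x$, and it extends over the punctures by the removable singularity theorem. Thus $\T$ is the smooth projective model of this curve. The equation has rational coefficients, and $(0,0)$ is a smooth rational point.

The triangulation of $\T$ has $2m$ triangles and $3m$ edges. The vertices of $\Delta$ have stabilizers of orders $2m$, $2m/d$ and $2m/e$, which embed in $W$, so there are $1+d+e$ vertices. Hence $\chi(\T)=1+d+e-m$, which gives the genus. In case (b), with the stated value of $k$, this genus is $g$ by \eqref{de}. In case (a), we have $m\in\{3,4,6\}$, that is, $g=1$, and $\T$ is a torus by Theorem \ref{manifold}. With the point $(0,0)$ as origin, it is an elliptic curve over $\Q$.
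\end{proof}

\begin{rem}
The genus does depend on the reflection. For $m=9$, it is $4$ when $k=4$, and $3$ when $k=2$.
\end{rem}

\begin{thebibliography}{Dav08}

\bibitem[BtD85]{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem[Dav85]{Dav85} M. W. Davis, \emph{A hyperbolic 4-manifold}, Proc. Amer. Math. Soc. 93 (1985), 325--328.

\bibitem[Dav08]{Dav08} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[EM99]{EM} B. Everitt and C. Maclachlan, \emph{Constructing hyperbolic manifolds}, arXiv:math/9907139.

\bibitem[FT14]{FT} A. Felikson and P. Tumarkin, \emph{Coxeter groups, quiver mutations and geometric manifolds}, arXiv:1409.3427.

\bibitem[Gar21]{Gar} A. Garnier, \emph{Equivariant triangulations of tori of compact Lie groups and hyperbolic extension to non-crystallographic Coxeter groups}, arXiv:2105.00237.

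\bibitem[Hu23]{Hu} H. Hu, \emph{Reflection representations of Coxeter groups and homology of Coxeter graphs}, arXiv:2306.12846.

\bibitem[Hum90]{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[KS03]{KS} S. Kallel and D. Sjerve, \emph{On the group of automorphisms of cyclic covers of the Riemann sphere}, arXiv:math/0310053.

\bibitem[RRS14]{RRS} V. Reiner, V. Ripoll and C. Stump, \emph{On non-conjugate Coxeter elements in well-generated reflection groups}, arXiv:1404.5522.

\bibitem[Zar20]{Zar} F. Zara, \emph{Repr\'esentations de r\'eflexion de groupes de Coxeter. Deuxi\`eme partie: outils pour des exemples}, arXiv:2002.00923.

\bibitem[Zim93]{Zim} B. Zimmermann, \emph{On a hyperbolic 3-manifold with some special properties}, Math. Proc. Cambridge Philos. Soc. 113 (1993), 87--90.

\end{thebibliography}

\end{document}
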